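\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Zev}{\Z^2_{\rm even}}
\newcommand{\Ki}{{\cal K}}
\newcommand{\Wi}{{\cal W}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\Fi}{{\cal F}}
\newcommand{\Gi}{{\cal G}}
\newcommand{\X}{{\cal X}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\mathop{\rm Var}}

\begin{document}

\title{Brownian Web in the Scaling Limit of Near-Critical Oriented Percolation in Dimension $1+1$}
\author{Claude}
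\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the rightmost infinite open paths of oriented percolation on $\Zev$ converge to the Brownian web, if the parameter $p\in(p_c,1)$ may vary with the time scale $N$. Convergence holds if and only if $N$ is much larger than both the correlation time $\xi_\parallel(p)$ and $(1-p)^{-1}$. An equivalent condition is $1\ll\sigma\sqrt N\ll\alpha N$, where $\alpha$ and $\sigma^2$ are the speed and the variance of the right edge. The case of fixed $p$ is due to Sarkar and Sun~\cite{SS13}. When $p\downarrow p_c$ and $N\asymp\xi_\parallel(p)$, the rescaled paths are tight, and every limit point differs from the Brownian web but converges to it at large scales. The key estimate is that the waiting time for a break point of the right edge has an exponential tail on the scale $\xi_\parallel(p)$, uniformly as $p\downarrow p_c$.
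\end{abstract}

\section{Introduction}
\subsection{Model and Description of Main Result}

Each vertex $(x,i)$ of $\Zev:=\{(x,i)\in\Z^2: x+i\mbox{ is even}\}$ has two oriented edges, which point to $(x\pm1,i+1)$. Under $\P=\P_p$ the edges are independently open with probability $p$. We write $z\to z'$ if an open path leads from $z$ to $z'$. The set of {\em percolation points}, those from which an infinite open path starts, is denoted by $\Ki$. Let $o:=(0,0)$, and let $\zeta$ be the first time $n$ at which $o$ is not connected to $\Z\times\{n\}$. The probability $\theta:=\P(\zeta=\infty)$ is positive exactly when $p>p_c$, for some $p_c\in(0,1)$; see \cite{D84,BG90}.

Let $p>p_c$ and $z=(x,i)\in\Zev$. We write $\gamma_z$ for the rightmost infinite open path from $(-\infty,x]\times\{i\}$, and
$$
r_z(n):=\max\{y:(-\infty,x]\times\{i\}\to(y,n)\},\qquad n\ge i,
$$
for the {\em right edge}. Both are interpolated linearly between integer times. We abbreviate $\gamma:=\gamma_o$ and $r:=r_o$. The object of this paper is
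$$
\Gamma:=\{\gamma_z:z\in\Ki\}=\{\gamma_z:z\in\Zev\}.
$$
The right edge has a speed $\alpha=\alpha(p)=\inf_n\E[r(n)]/n>0$ \cite{D84}, and for $p<1$ it obeys a central limit theorem with variance $\sigma^2=\sigma(p)^2>0$ \cite{GP87,K89}. Sarkar and Sun \cite{SS13} proved a conjecture of Wu and Zhang \cite{WZ08}: for {\em fixed} $p\in(p_c,1)$, once the drift $\alpha$ is removed, $\Gamma$ converges to the Brownian web on the time scale $N\to\infty$ and the space scale $\sigma\sqrt N$. They raised the question of what happens when $p\downarrow p_c$ as $N\to\infty$.

We let $p$ depend on $N$ in an arbitrary way, and we show that the Brownian web appears if and only if
$$
1\ll\sigma\sqrt N\ll\alpha N .
$$
Thus the fluctuations must be large compared with the lattice spacing and small compared with the drift. The first requirement matters as $p\uparrow1$. The second matters as $p\downarrow p_c$, where it turns out to say that $N$ is much larger than the correlation time.

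The main difficulty lies in the regeneration structure used in \cite{K89,SS13}. The path $r$ regenerates when it visits $\Ki$, which at any given time has probability $\theta$, and $\theta\to0$ as $p\downarrow p_c$. Moreover, these visits come in clusters separated by long gaps. We show that the gaps are at most of the order of the correlation time, and that the fluctuations accumulated in one correlation time are of the order of the spatial correlation length.

\subsection{Brownian Web: Characterization}

The Brownian web goes back to Arratia \cite{A81} and T\'oth and Werner \cite{TW98}. We use the framework of Fontes, Isopi, Newman and Ravishankar \cite{FINR04}, with the metrics of \cite[Section 1.2]{SS13}. Thus $\Pi$ is the Polish space of continuous paths $\pi$ in the compactified plane, each with a starting time $s_\pi\in[-\infty,\infty]$. Convergence in $\Pi$ means convergence of starting times together with locally uniform convergence. The compact subsets of $\Pi$, with the Hausdorff metric, form the Polish space $\Hi$.

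\begin{theorem}{\bf [Characterization of the Brownian web, \cite{FINR04}]}\label{T:char}
There is a unique law of an $\Hi$-valued random variable $\Wi$ with the following properties. From each deterministic $z\in\R^2$, a.s.\ exactly one path $\pi_z\in\Wi$ starts. Any finitely many such paths are coalescing standard Brownian motions. For each deterministic countable dense ${\cal D}\subset\R^2$, a.s.\ $\Wi$ is the closure of $\{\pi_z:z\in{\cal D}\}$.
\end{theorem}

\subsection{Formulation of Main Results}

The closure $\overline\Gamma$ of $\Gamma$ in $\Pi$ is a random element of $\Hi$, and taking the closure changes nothing in bounded regions of the plane \cite[Section 1.3]{SS13}. For $a\in\R$ and $b,\eps>0$, the map
$$
S_{a,b,\eps}(x,t):=\big(\sqrt\eps\,(x-at)/b,\ \eps t\big)
$$
acts on paths through their graphs, and hence on $\Hi$. The correlation lengths in time and in space (see \cite{DST89a}) are given by
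$$
\frac1{\xi_\parallel(p)}:=-\limsup_{n\to\infty}\frac1n\log\P(n<\zeta<\infty),\qquad
\frac1{\xi_\perp(p)}:=-\limsup_{n\to\infty}\frac1n\log\P(\gamma(0)<-n).
$$
We set
$$
\xi(p):=\xi_\parallel(p)+(1-p)^{-1}.
$$
Given sequences $p_k\in(p_c,1)$ and $\eps_k>0$, let $N_k:=1/\eps_k$, $\alpha_k:=\alpha(p_k)$ and $\sigma_k:=\sigma(p_k)$. Let $\Gamma_k$ have the law of $\Gamma$ under $\P_{p_k}$, and put $\X_k:=S_{\alpha_k,\sigma_k,\eps_k}\overline\Gamma_k$.

\begin{theorem}{\bf [Convergence to the Brownian web]}\label{T:main}
For arbitrary $p_k\in(p_c,1)$ and $\eps_k>0$, the following are equivalent as $k\to\infty$.
\begin{enumerate}
\item $N_k/\xi(p_k)\to\infty$.
\item $\sigma_k\sqrt{N_k}\to\infty$ and $\sigma_k\sqrt{N_k}/(\alpha_kN_k)\to0$.
\item $\X_k$ converges in distribution to $\Wi$.
\item $S_{a_k,b_k,\eps_k}\overline\Gamma_k$ converges in distribution to $\Wi$ for some $a_k\in\R$ and $b_k>0$.
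\end{enumerate}
\end{theorem}

Throughout, $p_1:=0.99$. The letters $c,C$ stand for positive finite constants which may change from line to line and depend neither on $p$ nor on any scale. We write $f\asymp g$ if $cg\le f\le Cg$. The equivalence of (i) and (ii) comes from the next result.

\begin{theorem}{\bf [Scaling relations]}\label{T:scaling}
For $p\in(p_c,p_1]$,
$$
\alpha\asymp\frac{\xi_\perp}{\xi_\parallel},\qquad \sigma^2\asymp\frac{\xi_\perp^2}{\xi_\parallel},\qquad c\,\theta^{-2}\le\xi_\parallel\le C(p-p_c)^{-C}.
$$
For $p\in(p_1,1)$ we have $\alpha\asymp1$, $\sigma^2\asymp1-p$ and $\xi_\parallel\le C$.
\end{theorem}

In particular, there is an absolute constant $\kappa>0$ such that $\X_k$ converges to $\Wi$ whenever $\eps_k\to0$ and $p_c+\eps_k^\kappa\le p_k\le p_1$. Our last theorem describes the near-critical regimes in which convergence fails.

\begin{theorem}{\bf [The critical window]}\label{T:window}
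Let $p_k\downarrow p_c$.
\begin{enumerate}
\item If $N_k/\xi(p_k)$ stays in a compact subset of $(0,\infty)$, then $(\X_k)$ is tight. Let $\X$ be any subsequential limit. For each bounded $A\subset\R^2$, with positive probability no path of $\X$ meets $A$; in particular $\X$ is not a Brownian web. However, $S_{0,1,\delta}\X$ converges in distribution to $\Wi$ as $\delta\downarrow0$.
\item If $N_k/\xi(p_k)\to0$, then for each bounded $A\subset\R^2$, the probability that some path of $\X_k$ meets $A$ tends to $0$.
\end{enumerate}
\end{theorem}

\subsection{Brownian Web: Convergence Criteria}

For $K\in\Hi$, let $\eta_K(t_0,t;a,b)$ be the number of distinct values $\pi(t_0+t)$ among the paths $\pi\in K$ with $s_\pi\le t_0$ and $\pi(t_0)\in[a,b]$. Two paths of $\Gamma$ agree from the moment they meet, so they never cross, and we can use \cite[Theorem 2.2]{FINR04}.

\begin{theorem}{\bf [Convergence criteria, \cite{FINR04}]}\label{T:crit}
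A sequence $(\X_k)$ of random elements of $\Hi$ with non-crossing paths converges in distribution to $\Wi$ if it satisfies the following three conditions.
\begin{itemize}
\item[\rm(I)] One can choose $\pi_k^z\in\X_k$, for $z$ in a countable dense subset of $\R^2$, so that each finite family $(\pi_k^{z_1},\dots,\pi_k^{z_d})$ converges in distribution to coalescing Brownian motions started from $z_1,\dots,z_d$.
\item[\rm(B1)] For each $t>0$, $\limsup_k\sup_{a,t_0}\P(\eta_{\X_k}(t_0,t;a,a+\delta)\ge2)=o(1)$ as $\delta\downarrow0$.
\item[\rm(B2)] For each $t>0$, $\limsup_k\sup_{a,t_0}\P(\eta_{\X_k}(t_0,t;a,a+\delta)\ge3)=o(\delta)$ as $\delta\downarrow0$.
\end{itemize}
\end{theorem}

\subsection{Discussion and Outline}

The closest earlier results are \cite{SS13} and the work of Schertzer and Sun \cite{ScS18}. The latter perturbs a fixed $p\in(p_c,1)$ by an amount of order $N^{-1/2}$ and obtains a pair of sticky Brownian webs, using estimates that are uniform on compact subsets of $(p_c,1)$. Cristali, Junge and Durrett \cite{CJD18} proved an invariance principle for the right edge when $p$ varies slowly in time, up to times at which it is still bounded away from $p_c$. Birkner, Gantert and Steiber \cite{BGS19} obtained the Brownian web from random walks on the infinite cluster, again for fixed $p$. To our knowledge, even the central limit theorem for a single path was not known in the range $N\gg\xi_\parallel(p)$ with $p\downarrow p_c$. The relations in Theorem~\ref{T:scaling} are those predicted by scaling theory; Durrett and Tanaka \cite{DT89} proved related inequalities between critical exponents.

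Our essential input is the Russo--Seymour--Welsh (RSW) theory of Duminil-Copin, Tassion and Teixeira \cite{DTT18}, who anticipated that it would have near-critical applications. We use it in the spirit of Kesten's work \cite{Ke87} on unoriented percolation, and the proof of Proposition~\ref{P:nolarge} adapts their choice of a balanced width and their covering argument. The time-reversal step in Proposition~\ref{P:surv} is a multiscale version of an idea from \cite{DST89b}. Break points and the restart argument in Lemma~\ref{L:wait} are due to Kuczek \cite{K89}. Identifying the limit through cross-variations is in the spirit of \cite{ScS18}, and our verification of (B1) and (B2) follows \cite{SS13}.

We do not prove that the limit in Theorem~\ref{T:window}(i) is unique. That problem appears to be as hard as constructing the scaling limit of critical oriented percolation, and it remains open.

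Section~\ref{S:cross} contains the near-critical estimates. In Section~\ref{S:break} we deduce uniform bounds on the regeneration structure, Theorem~\ref{T:scaling}, and an invariance principle. Conditions (I), (B1) and (B2) are verified in Sections~\ref{S:I} and~\ref{S:B}. Section~\ref{S:nec} proves the necessity of condition (i) in Theorem~\ref{T:main}, as well as Theorem~\ref{T:window}.

\section{Near-Critical Crossing Estimates}\label{S:cross}

In this section $p\in(p_c,p_1]$ unless another parameter is indicated. We often use two consequences of planarity: two open paths which exchange their order share a vertex, and the pointwise maximum of two open paths is an open path. The {\em duration} of a path is its number of steps, and its {\em width} is the difference between its largest and smallest space coordinates. We write $\Fi_n$ for the $\sigma$-field of the edges below time $n$.

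\subsection{The critical box-crossing property}

Let $V_p(m,n)$ and $H_p(m,n)$ be the probabilities that $[0,m]\times[0,n]$ contains an open path from bottom to top, and from left to right, respectively. Non-integer dimensions are rounded up. If $n$ is even, then by time reversal $H_p(m,n)$ is also the probability of a crossing from right to left. We quote Theorem 1.3 of \cite{DTT18}, and Theorem 2.1 of that paper with its parameter set to $4/5$.

\begin{theorem}{\bf [Box crossing and RSW, \cite{DTT18}]}\label{T:DTT}
There are an even integer $n_0\ge2$, positive integers $w_n$, constants $c,\rho\in(0,1)$ and an increasing homeomorphism $g$ of $[0,1]$ such that:
\begin{enumerate}
\item For $n\ge n_0$, the numbers $H_{p_c}(3w_n,n)$, $H_{p_c}(w_n,3n)$, $V_{p_c}(w_n,3n)$ and $V_{p_c}(3w_n,n)$ lie in $[c,1-c]$.
\item For all $p$ and all $m,n\ge n_0$,
$$
\min\{V_p(m,3n),H_p(3m,n)\}\ge g\big(\min\{V_p(m,\tfrac45\rho n),H_p(\tfrac45m,\rho n)\}\big).
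$$
\end{enumerate}
\end{theorem}

From now on, an index of $w$ is always an even integer which is at least $n_0$. For even $n$, let $M_n\ge0$ be the largest space coordinate reached by time $n$ by an open path started in $(-\infty,0]\times[0,n]$. For integers $x,j\ge1$,
\begin{equation}\label{M}
\P(M_n\ge x)=H_p(x,n),\qquad \P(M_n\ge2jx)\le H_p(x,n)^j,\qquad M_{jn}\preceq\sum_{i=1}^j(M_n^{(i)}+1),
\end{equation}
where the $M_n^{(i)}$ are independent copies of $M_n$ and $\preceq$ is stochastic domination. The second bound comes from crossing $j$ disjoint boxes. The third is obtained by restarting, at each time $in$, from the half-plane to the left of $M_{in}$ rounded up to an even integer.

\begin{lemma}{\bf [Regularity of the width]}\label{L:w}
For $n\le n'$ we have $c(n'/n)^c\le w_{n'}/w_n\le Cn'/n$. Moreover, there is an integer $A_0\ge2$ such that $w_{A_0n}\ge3w_n$ for all $n$.
\end{lemma}
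{\bf Proof.} Theorem~\ref{T:DTT}(i) and (\ref{M}) give $\E_{p_c}M_n\asymp w_n$ and $\E_{p_c}M_{n'}\le\lceil n'/n\rceil(\E_{p_c}M_n+1)$, which proves the upper bound. If $w_{n'}\le3w_n$, then
$$
c\le V_{p_c}(w_{n'},3n')\le V_{p_c}(3w_n,n)^{\lfloor3n'/n\rfloor}\le(1-c)^{\lfloor3n'/n\rfloor},
$$
so $n'/n$ is bounded. This yields $A_0$. Finally, if $A_0^{j-1}n\le n'<A_0^jn$, then the upper bound gives $w_{n'}\ge cw_{A_0^jn}\ge c3^jw_n$.
\qed

\subsection{Block construction and the scale $L(p)$}

We use a standard block construction. Given $m\ge1$ and an even $n$, attach to $(i,j)\in\Zev$ the box
$$
Q(i,j):=[2im,(2i+1)m]\times[2jn,(2j+3)n].
$$
The edge from $(i,j)$ to $(i\pm1,j+1)$ is called {\em $(m,n)$-open} if both $Q(i,j)$ and $Q(i\pm1,j+1)$ are crossed vertically, and the $3m\times n$ box spanning these two columns during $[(2j+2)n,(2j+3)n]$ is crossed horizontally in the direction of the edge. This is an increasing event, of probability at least $V_p(m,3n)^2H_p(3m,n)$ by FKG.

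Along an $(m,n)$-open path $(i_j,j)_j$, each horizontal crossing meets the two vertical crossings in the correct order. Concatenation gives an open path $\pi$ which starts at the bottom of the first box, stays between the extreme columns visited, lies in $Q(i_j,j)$ at time $(2j+2)n$, and satisfies
\begin{equation}\label{follow}
|\pi(t)-2i_jm|\le3m\qquad\mbox{for }t\in[2jn,(2j+2)n].
\end{equation}
The range of dependence of the $(m,n)$-open edges is bounded by an absolute constant. By \cite{LSS97} we can therefore fix $\delta_0\in(0,1/2)$ so that they dominate Bernoulli percolation with parameter $p_1$ whenever
\begin{equation}\label{crit}
\min\{V_p(m,3n),H_p(3m,n)\}\ge1-\delta_0 .
\end{equation}
Let $L=L(p)$ be the smallest even $n\ge n_0$ for which (\ref{crit}) holds for some integer $m\ge1$. For the moment $L=\infty$ is allowed.

\begin{proposition}{\bf [Absence of large paths]}\label{P:nolarge}
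There is an absolute integer $K_0\ge1$ with the following property. Call an open path {\em $n$-large} if it has duration at least $n$ or width at least $K_0w_n$. If $n\le L$ and $R$ is a rectangle with sides $jw_n$ and $j'n$, where $j,j'\ge1$, then
$$
\P(R\mbox{ contains no $n$-large path})\ge e^{-Cjj'}.
$$
\end{proposition}
{\bf Proof.} For bounded $n$ it suffices to close all edges in $R$. By Lemma~\ref{L:w}, the case $n=L$ follows from the case $n=L-2$ after a change of constants. So let $n<L$ be larger than a suitable absolute constant.

Define $\delta_1>0$ by $g(1-\delta_1)=1-\delta_0$, and let $m_*$ be the smallest integer $m$ with $V_p(m,\frac45\rho n)\ge1-\delta_1$. Since $p\le p_1$ and $n$ is large, $m_*\ge\max\{n_0,40\}$. As (\ref{crit}) fails for $(m_*,n)$, Theorem~\ref{T:DTT}(ii) and the minimality of $m_*$ give
\begin{equation}\label{balance}
V_p(m_*-1,\tfrac45\rho n)<1-\delta_1,\qquad H_p(\tfrac45m_*,\rho n)<1-\delta_1 .
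\end{equation}
We claim that $m_*\asymp w_n$. Fix an integer $J$ with $(1-c)^J\le\delta_1$, where $c$ is as in Theorem~\ref{T:DTT}(i). Placing $J$ critical boxes side by side gives $V_p(2Jw_n,3n)\ge1-\delta_1$, so $m_*\le2Jw_n$. Stacking $J$ critical boxes of height $n':=2\lfloor\rho n/2J\rfloor$ gives $H_p(3w_{n'},\rho n)\ge1-\delta_1$. Hence $m_*>3w_{n'}\ge cw_n$, by (\ref{balance}) and Lemma~\ref{L:w}.

Let $u:=\lceil\frac45m_*\rceil$, $v:=2\lceil\frac25\rho n\rceil$, $d:=\lfloor m_*/40\rfloor$ and $e:=\lfloor\rho n/40\rfloor$. Then $u+4d\le m_*-1$ and $v+4e\le\rho n$, so (\ref{balance}) implies
$$
V_p(u+4d,v)<1-\delta_1,\qquad H_p(u,v+4e)<1-\delta_1 .
$$
Take $K_0:=2J$. An $n$-large path has an initial piece of duration at most $v+2e$ and width at most $u+2d$, with equality in at least one of the two. If its duration is $v+2e$, this piece crosses vertically a translate of $[0,u+4d]\times[0,v]$ by a vector in $2d\Z\times2e\Z$. If its width is $u+2d$, it crosses horizontally, in one of the two directions, such a translate of $[0,u]\times[0,v+4e]$. Since $d\asymp w_n$ and $e\asymp n$, at most $Cjj'$ of these boxes meet $R$. By FKG, none of the corresponding crossings occurs with probability at least $\delta_1^{Cjj'}$.
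\qed

We record some consequences, valid for $n\le L$ and integers $K\ge1$:
\begin{gather}
V_p(w_n,n)\le1-c,\qquad H_p(K_0w_n,n)\le1-c,\label{easy}\\
\P(r(n)\le-Kw_n)\ge e^{-CK},\qquad \P(\gamma(0)<-Kw_n)\ge e^{-CK},\label{left}\\
\P\big(\Ki\cap([-Kw_n,Kw_n]\times[-Kn,Kn])=\emptyset\big)\ge e^{-CK^2}.\label{hole}
\end{gather}
Indeed, both events in (\ref{left}) occur if $[-(K+K_0)w_n,K_0w_n]\times[0,n]$ contains no $n$-large path. For (\ref{hole}), apply the proposition to the given rectangle enlarged by $K_0w_n$ in space and by $n$ in time.

Since $r(n)/n\to\alpha>0$ a.s., (\ref{left}) cannot hold for all $n$. Thus $L<\infty$. We set
$$
W=W(p):=K_0w_L,
$$
and from now on $m$ denotes an integer for which (\ref{crit}) holds with $n=L$. Then
\begin{equation}\label{mW}
m\asymp W .
\end{equation}
To see this, note that (\ref{M}) and (\ref{easy}) give $1/2\le H_p(3m,L)\le(1-c)^{\lfloor3m/2W\rfloor}$, so $m\le CW$. For a large absolute integer $J$ and $n:=2\lfloor L/2J\rfloor$, (\ref{easy}) gives $V_p(w_n,3L)\le(1-c)^{3J}<1/2$, so $m>w_n\ge cW$. (If this $n$ is less than $n_0$, then $W\le C$ and the bound is trivial.)

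\begin{lemma}{\bf [Growth above the scale $L$]}\label{L:growth}
We have $\alpha\asymp W/L$, and for all integers $t,j\ge0$,
$$
\P(\gamma(t)<0)\le Ce^{-ct/L},\qquad \P\big(\inf\nolimits_s\gamma(s)<-jW\big)\le Ce^{-cj},\qquad \P(M_L\ge2jW)\le e^{-cj}.
$$
\end{lemma}
{\bf Proof.} The last bound follows from (\ref{M}) and (\ref{easy}). It implies $\alpha\le\E[M_L]/L\le CW/L$.

Next consider the fixed parameter $p_1$, and let $a:=\alpha(p_1)$. By \cite[Sections 10--12]{D84}, the events $\{\gamma(0)\le-j\}$, $\{r(j)\le aj/2\}$ and $\{j<\zeta<\infty\}$ have $\P_{p_1}$-probability at most $Ce^{-cj}$. Let $\ell:=\lfloor aj/4\rfloor$. If $r(j+\ell)>a(j+\ell)/2$, then an open path realizing $r(j+\ell)$ visits a vertex $(x,j)$ with $aj/4<x\le j$. Either $\gamma(j)\ge x$, or the cluster of $(x,j)$ is finite although it lasts for $\ell$ steps. A union bound over $x$ gives $\P_{p_1}(\gamma(j)\le aj/4)\le Ce^{-cj}$. If $\inf_s\gamma(s)\le-j$, then $\gamma(0)\le-j/2$ or $\gamma(i)\le0$ for some $i\ge j/2$. Hence also $\P_{p_1}(\inf_s\gamma(s)\le-j)\le Ce^{-cj}$.

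Now return to $p$. Apply (\ref{follow}) to the rightmost infinite path from $(-\infty,-2]\times\{0\}$ in the Bernoulli configuration dominated by the $(m,L)$-open edges. This gives a coupling in which
$$
\gamma(t)\ge2m\big(\gamma'(\lfloor t/2L\rfloor)-2\big)-3m\qquad\mbox{for all }t\ge0,
$$
where $\gamma'$ has the law of $\gamma$ under $\P_{p_1}$. Together with (\ref{mW}), this proves the first two bounds, and also $\alpha\ge cW/L$.
\qed

\subsection{Survival probabilities and correlation lengths}

Let $\theta_t:=\P(\zeta>t)$. What matters in the next estimate is the factor $\theta$, and that the exponent $1/2$ is less than $1$.

\begin{proposition}{\bf [Lifetime of a finite cluster]}\label{P:surv}
For all integers $t\ge0$,
\begin{equation}\label{surv}
\theta_t\le C\theta\Big(1+\frac L{t+1}\Big)^{1/2},\qquad
\P(t<\zeta<\infty)\le C\theta\Big(1+\frac L{t+1}\Big)^{1/2}e^{-ct/L}.
\end{equation}
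\end{proposition}
{\bf Proof.} For $n\le L$, let $q_n$ be the probability that $[0,w_n]\times\{0\}$ contains a percolation point. We first show that
\begin{equation}\label{q}
q_n\ge c(n/L)^{1/2}.
\end{equation}
With probability at least $\theta(p_1)^2$, a bi-infinite $(m,L)$-open path passes through $o$. By (\ref{follow}), a bi-infinite open path then passes through $[-3m,3m]\times\{0\}$. The vertices of this segment can be covered by $6m/w_n+2$ lattice translates of $[0,w_n]\times\{0\}$, and this number is at most $CL/n$ by (\ref{mW}) and Lemma~\ref{L:w}. One of the translates must be connected both to time $+\infty$ and from time $-\infty$. For each translate these two events are independent, and both have probability $q_n$ by time reversal. Hence $\theta(p_1)^2\le C(L/n)q_n^2$, which is (\ref{q}).

Next we show that
\begin{equation}\label{glue}
\theta\ge c\,\theta_{10n}\,q_n .
\end{equation}
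Consider the path $(i_j,j)_{0\le j\le8}$ with $(i_j)=(-2,-1,0,1,2,1,0,-1,-2)$, together with its mirror image. By Theorem~\ref{T:DTT}(i), monotonicity in $p$ and FKG, both are $(w_n,n)$-open with probability at least $c$. On this event there are two open paths $\pi^+$ and $\pi^-$ such that
$$
\pi^+(t)<0\le w_n<\pi^-(t)\ \mbox{ for }t\in\{0,18n\},\qquad \pi^-(10n)<0\le w_n<\pi^+(10n).
$$
Suppose also that $\zeta>10n$ and that $[0,w_n]\times\{10n\}$ contains a percolation point. The paths $\pi^\pm$ first meet at a vertex $z$ before time $10n$. An open path from $o$ to time $10n$ starts between them, so it meets one of them no later than they meet each other. Hence $o\to z$. An infinite open path from $[0,w_n]\times\{10n\}$ also starts between $\pi^-$ and $\pi^+$, which exchange their order again, so it meets one of them after time $10n$. Therefore $o\in\Ki$. The three events used are increasing, and FKG gives (\ref{glue}).

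For $t\ge10n_0$, the first bound in (\ref{surv}) follows from (\ref{q}) and (\ref{glue}) with $n:=\min\{L,2\lfloor t/20\rfloor\}$. For smaller $t$, use $\theta_t\le1\le C\theta_{10n_0}$.

Finally, if $o\to(x,t)$ with $x\le0$ and $\gamma(t)\ge0$, then the path from $o$ meets $\gamma$, and so $o\in\Ki$. The event $\{\zeta>t\}$ is increasing and $\{\gamma(t)<0\}$ is decreasing. Reflection symmetry and FKG thus give
$$
\P(t<\zeta<\infty)\le2\P(\zeta>t,\ \gamma(t)<0)\le2\theta_t\,\P(\gamma(t)<0),
$$
and Lemma~\ref{L:growth} completes the proof.
\qed

\begin{lemma}{\bf [Correlation lengths]}\label{L:xi}
We have $\xi_\parallel\asymp L$ and $\xi_\perp\asymp W$. If $n\le L$ and $R_n:=[-K_0w_n,K_0w_n]\times[-n,n]$, then
\begin{equation}\label{arm}
\P(R_n\cap\Ki\ne\emptyset)\le C(n/L)^c .
\end{equation}
\end{lemma}
{\bf Proof.} Lemma~\ref{L:growth} and (\ref{left}) give $\xi_\perp\asymp W$, and (\ref{surv}) gives $\xi_\parallel\le CL$.

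For the lower bound on $\xi_\parallel$, the first $j$ edges of the zigzag $(0,0),(1,1),(0,2),\dots$ are $(m,L)$-open with probability at least $e^{-Cj}$. So there is a deterministic vertex $(x,0)$ which is connected to time $2jL$ inside $[0,3m]\times[0,2jL]$ with probability at least $e^{-Cj}/(3m+1)$. This event is independent of the edges in the three rectangles
$$
[-W,0]\times[0,(2j+1)L],\quad [3m,3m+W]\times[0,(2j+1)L],\quad [-W,3m+W]\times[2jL,(2j+1)L].
$$
By Proposition~\ref{P:nolarge} and FKG, none of them contains an $L$-large path with probability at least $e^{-Cj}$, and in that case the cluster of $(x,0)$ is finite. Thus $\P(2jL<\zeta<\infty)\ge e^{-Cj}/(3m+1)$. Letting $j\to\infty$ gives $\xi_\parallel\ge cL$.

An infinite open path from $R_n$ contains an $n$-large piece made of edges which lie in $R_{A_0n}$ but not in $R_n$. By Proposition~\ref{P:nolarge} and Lemma~\ref{L:w}, such a piece is absent with probability at least $c$. These events are independent for the scales $n,A_0n,A_0^2n,\ldots$ up to $L$, which proves (\ref{arm}).
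\qed

\section{Break Points}\label{S:break}

We now treat all $p\in(p_c,1)$. For $p\le p_1$ let $\Lambda:=L$. For $p>p_1$ we set $L:=1$, $W:=1$ and $\Lambda:=(1-p)^{-1}$.

\subsection{Uniform regeneration estimates}

An integer $t\ge0$ is a {\em break time} if $(r(t),t)\in\Ki$. We have $\gamma\le r$, with equality at the break times. We use the following facts from \cite{K89} and \cite[Section 2.2]{SS13}. The pieces of $(\gamma,r)$ between successive break times, translated to the origin, are i.i.d.\ and independent of the part before the first break time. Their common law is that of the first piece under $\P(\cdot\mid o\in\Ki)$. If $X$ and $\tau$ are the displacement and the duration of one piece, then $\alpha=\E X/\E\tau$ and $\sigma^2=\E(X-\alpha\tau)^2/\E\tau$.

Near $p_c$ most pieces are short, so we merge them into blocks. Let $T_0$ be the first break time, and for $i\ge1$ let $T_i$ be the first break time which is at least $T_{i-1}+L$. Define
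\begin{gather*}
\tau_i:=T_i-T_{i-1},\qquad Y_i:=r(T_i)-r(T_{i-1})-\alpha\tau_i,\qquad D_0:=\max_{f\in\{\gamma,r\}}\ \max_{0\le t\le T_0}|f(t)-\alpha t|,\\
D_i:=\max_{f\in\{\gamma,r\}}\ \max_{T_{i-1}\le t\le T_i}|f(t)-f(T_{i-1})-\alpha(t-T_{i-1})| .
\end{gather*}
The triples $(\tau_i,Y_i,D_i)_{i\ge1}$ are i.i.d.\ and independent of $(T_0,D_0)$, and $|Y_i|\le D_i$. With $\mu:=\E\tau_1\ge L$, Wald's identities give
\begin{equation}\label{wald}
\E Y_1=0,\qquad \E Y_1^2=\sigma^2\mu .
\end{equation}

\begin{lemma}{\bf [Waiting time for a break point]}\label{L:wait}
For each integer $s\ge0$, the time from $s$ to the first break time in $[s,\infty)$ is independent of $\Fi_s$ and has the law of $T_0$. Moreover, $\E e^{cT_0/L}\le2$ for $p\le p_1$, and $\E e^{cT_0}\le1+C(1-p)$ for $p>p_1$.
\end{lemma}
{\bf Proof.} The lifetime $\zeta'$ of the cluster of $z:=(r(s),s)$ is independent of $\Fi_s$ and distributed as $\zeta$. If $\zeta'=\infty$, then $s$ is a break time. Otherwise, planarity gives $z\to(r(t),t)$ for $s\le t<s+\zeta'$, so none of these $t$ is a break time, and we start afresh at the stopping time $s+\zeta'$. The waiting time is therefore the sum of the terms preceding the first infinite one in a sequence of independent copies of $\zeta$, independent of $\Fi_s$. This proves the first claim. It also shows that, with $h(\lambda):=\E[e^{\lambda\zeta}-1;\,\zeta<\infty]$,
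\begin{equation}\label{mgf}
\E e^{\lambda T_0}=\sum_{j\ge0}\theta\,(1-\theta+h(\lambda))^j=\frac\theta{\theta-h(\lambda)}\qquad\mbox{if }h(\lambda)<\theta .
\end{equation}
For $p\le p_1$ and $\lambda L$ small, Proposition~\ref{P:surv} gives
$$
h(\lambda)=(e^\lambda-1)\sum_{t\ge0}e^{\lambda t}\,\P(t<\zeta<\infty)\le C\lambda\theta\sum_{t\ge0}\Big(1+\frac L{t+1}\Big)^{1/2}e^{-ct/L}\le C\lambda L\,\theta .
$$
This is at most $\theta/2$ if $\lambda=c/L$ with $c$ small.

For $p>p_1$ we use the contour argument of \cite[Section 10]{D84}. If $\zeta=n$, the cluster of $o$ is surrounded by a dual contour of length $2j\ge2(n+1)$, of which $j$ steps cross closed edges. There are at most $9^j$ such contours, so
\begin{equation}\label{contour}
\P(\zeta=n)\le C\big(9(1-p)\big)^{n+1}.
\end{equation}
Thus $h(\lambda)\le C\lambda(1-p)$ for $\lambda\le1$. Since $\theta\ge\theta(p_1)$, the claim follows from (\ref{mgf}).
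\qed

\begin{proposition}{\bf [Uniform moment bounds]}\label{P:mom}
For all $p\in(p_c,1)$,
\begin{gather}
\E T_0\le C\Lambda,\qquad \E D_0\le CW,\qquad \E\tau_1^2\le C\mu\Lambda,\qquad \E D_1^3\le C\mu W^3/\Lambda,\label{mom}\\
\alpha\asymp W/L,\qquad \sigma^2\asymp W^2/\Lambda,\qquad \xi\asymp\Lambda .\label{orders}
\end{gather}
In particular $\mu\le C\Lambda$.
\end{proposition}
{\bf Proof.} {\em The case $p\le p_1$.} The estimates for $\alpha$ and $\xi$ are in Lemmas~\ref{L:growth} and~\ref{L:xi}. If $T_1>2s+L$, then $T_0>s$ or there is no break time in $[s+L,2s+L]$. Hence $\P(T_1>jL)\le Ce^{-cj}$ by Lemma~\ref{L:wait}. Let $R$ be the maximum of $|\gamma|$ and $|r|$ on $[0,T_1]$. Since $\gamma\le r$, Lemma~\ref{L:growth} and (\ref{M}) give
$$
\P(R>2j^2W)\le\P(T_1>jL)+\P\big(\inf\nolimits_s\gamma(s)<-jW\big)+j\,\P(M_L\ge2jW)\le Cje^{-cj}.
$$
Both $D_0$ and $D_1$ are at most $2R+\alpha T_1$. It follows that every moment of $T_1/L$, $D_0/W$ and $D_1/W$ is bounded uniformly in $p$. As $\mu\ge L$, this proves (\ref{mom}), and with (\ref{wald}) it proves $\sigma^2\le CW^2/L$.

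It remains to bound $\sigma^2$ from below. For an integer $n\ge0$, let $\nu:=\min\{i\ge0:T_i\ge n\}$. Then
$$
\Big|r(n)-\alpha n-\sum_{i=1}^\nu Y_i\Big|\le D_0+2D_\nu1_{\{\nu\ge1\}} .
$$
The times $T_i$ are at least $L$ apart, and $T_{i-1}$ is independent of $(\tau_i,D_i)$. Therefore
$$
\E[D_\nu^2;\,\nu\ge1]=\sum_{i\ge1}\E[D_i^2;\,n-\tau_i\le T_{i-1}<n]\le\E[D_1^2(1+\tau_1/L)]\le CW^2 .
$$
Now $\nu$ is a bounded stopping time for the sequence of blocks, and $\E\nu/n\to1/\mu$. Writing $e_n:=\E r(n)$, Wald's identities and $\alpha=\inf_ne_n/n$ yield an absolute constant $C_1$ such that
\begin{equation}\label{en}
\alpha n\le e_n\le\alpha n+C_1W\quad\mbox{for all }n,\qquad\mbox{and}\qquad \lim_{n\to\infty}\Var(r(n))/n=\sigma^2 .
\end{equation}

Take $n=JL$ and consider the martingale $Z_j:=\E[r(n)\mid\Fi_{jL}]$, $0\le j\le J$. After time $jL$, the path $r$ is bounded above by the right edge restarted from $(r(jL),jL)$. Hence
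$$
G_j:=r(jL)+e_{n-jL}-Z_j\ge0,\qquad \E G_j=e_{jL}+e_{n-jL}-e_n\le2C_1W,
$$
and the $\Fi_{jL}$-measurable event $\{G_j\le4C_1W\}$ has probability at least $1/2$. By (\ref{left}) applied to the restarted edge, conditionally on $\Fi_{jL}$ we have $r((j+1)L)\le r(jL)-(5C_1+1)W$ with probability at least $c$. When both events occur, (\ref{en}) and $G_{j+1}\ge0$ give
$$
Z_{j+1}-Z_j\le r((j+1)L)-r(jL)+\big(e_{n-(j+1)L}-e_{n-jL}\big)+G_j\le-W .
$$
So $\Var(r(JL))=\sum_{j<J}\E(Z_{j+1}-Z_j)^2\ge cJW^2$, and $\sigma^2\ge cW^2/L$ by (\ref{en}).

\medskip
{\em The case $p>p_1$.} Here $\alpha(p_1)\le\alpha\le1$, and $\xi_\parallel\le C$ by (\ref{contour}). Lemma~\ref{L:wait} gives $\E T_0^3\le C(1-p)$. We have $D_0\le|\gamma(0)|+2T_0$, and $\E|\gamma(0)|\le C$ by comparison with $p_1$. This proves the first two bounds in (\ref{mom}).

Since $L=1$, each block is a single piece, which we realize as the first piece $(X,\tau)$ under $\P(\cdot\mid o\in\Ki)$. Let $F$ be the event that $\tau>1$ or the edge from $o$ to $(1,1)$ is closed. Under $\P$, the first positive break time minus one is a copy of $T_0$ independent of $\Fi_1$. Hence
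$$
\E[\tau^31_F\mid o\in\Ki]\le\theta^{-1}\big(8\,\E T_0^3+(1-p)\,\E(1+T_0)^3\big)\le C(1-p).
$$
Off $F$ we have $X=\tau=1$, and $|\gamma(t)|,|r(t)|\le t$ holds throughout the piece. It follows that $\E\tau_1^2\le C$, that $1-\alpha\le C(1-p)$, and that $D_1\le2\tau1_F+1-\alpha$. Thus $\E D_1^2$ and $\E D_1^3$ are at most $C(1-p)$, which gives (\ref{mom}) and $\sigma^2\le C(1-p)$. Finally, $(X,\tau)=(-1,1)$ with probability $p(1-p)$, and then $|Y_1|\ge1$. So $\sigma^2\ge c(1-p)$.
\qed

\noindent
{\bf Proof of Theorem~\ref{T:scaling}.} The estimates for $\alpha$ and $\sigma^2$ follow from (\ref{orders}) and Lemma~\ref{L:xi}, and the bound on $\xi_\parallel$ for $p>p_1$ follows from (\ref{contour}). Let $p\le p_1$. Taking $t=0$ in (\ref{surv}) gives $L\ge c\theta^{-2}$. Taking $n=n_0$ in (\ref{arm}) gives $\theta\le CL^{-c}$, and the mean-field bound $\theta\ge c(p-p_c)$ \cite{DT16} then yields $L\le C(p-p_c)^{-C}$.
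\qed

In both ranges of $p$, (\ref{orders}) shows that $\xi\asymp\sigma^{-2}+\sigma^2/\alpha^2$. This proves the equivalence of (i) and (ii) in Theorem~\ref{T:main}.

\subsection{Invariance principle}

From here to the end of Section~\ref{S:B} we assume condition (i) of Theorem~\ref{T:main} and mostly drop the index $k$. We write $S:=S_{\alpha,\sigma,\eps}$, and $U:=\sigma\sqrt N$ for the spatial unit. By (\ref{orders}),
\begin{equation}\label{U}
N/\Lambda\to\infty,\qquad U/W\asymp(N/\Lambda)^{1/2}\to\infty .
\end{equation}
In particular $N\to\infty$ and $U\to\infty$.

\begin{proposition}{\bf [Uniform invariance principle]}\label{P:inv}
As $k\to\infty$, $S(\gamma,r)$ converges in distribution to $(B,B)$, where $B$ is a standard Brownian motion.
\end{proposition}
{\bf Proof.} Fix $K\ge1$ and let $J:=\lceil KN/\mu\rceil$. Since $\mu/N\to0$, (\ref{mom}) and (\ref{U}) give
$$
U^{-3}\sum_{i=1}^J\E D_i^3\le CK(\Lambda/N)^{1/2}\to0,\qquad N^{-2}\sum_{i=1}^J\E\tau_i^2\le CK\Lambda/N\to0 .
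$$
Also $D_0/U\to0$ and $T_0/N\to0$ in probability. The first estimate is Lyapunov's condition for the variables $Y_i/U$, which have mean zero and variance $\mu/N$. So $U^{-1}\sum_{i\le uN/\mu}Y_i$ converges as a process in $u$ to a standard Brownian motion. The same estimate shows that $\max_{i\le J}D_i/U\to0$ in probability. By the second estimate and monotonicity, $T_{\lfloor uN/\mu\rfloor}/N\to u$ in probability, locally uniformly in $u$. For $t\in[T_{i-1},T_i]$, both $\gamma(t)-\alpha t$ and $r(t)-\alpha t$ are within $D_0+D_i$ of $Y_1+\dots+Y_{i-1}$. The claim follows by a time change.
\qed

\section{Convergence to Coalescing Brownian Motions}\label{S:I}

By (\ref{U}), every point of $\R^2$ is a limit of rescaled vertices. Condition (I) is therefore a consequence of the following result.

\begin{proposition}{\bf [Convergence of multiple paths]}\label{P:multi}
For $1\le i\le d$, let $z_i=z_i^k\in\Zev$ satisfy $Sz_i\to(x_i,t_i)\in\R^2$. Then $(S\gamma_{z_i})_{i\le d}$ converges in distribution to coalescing Brownian motions started from the points $(x_i,t_i)$.
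\end{proposition}
{\bf Proof.} By Proposition~\ref{P:inv}, we may pass to a subsequence along which $(S\gamma_{z_i},Sr_{z_i})_{i\le d}$ converges in distribution to $(B_i,B_i)_{i\le d}$, where each $B_i$ is a Brownian motion started from $(x_i,t_i)$. Let $(\Gi_s)$ be the filtration generated by all the $B_i$. We identify their joint law in three steps, passing to further subsequences when needed.

\medskip
{\em Step 1: each $B_i$ is a $(\Gi_s)$-Brownian motion.} Fix $s>t_i$ with $s\notin\{t_1,\dots,t_d\}$. Let $n:=\lceil sN\rceil$ and $y_i:=(r_{z_i}(n),n)$. Let $f_i$ be the path $r_{y_i}$, translated to start at the origin and then mapped by $S$. It is independent of $\Fi_n$ and distributed as $Sr$. So $f_i$ converges, jointly with the other paths, to a Brownian motion $\beta_i$ independent of $\Gi_s$. Since $r_{z_i}\le r_{y_i}$ after time $n$, we have $B_i(s+h)-B_i(s)\le\beta_i(h)$ for all $h\ge0$. Both sides have mean zero, so they are a.s.\ equal. This proves the claim for the chosen $s$, and for all $s\ge t_i$ by continuity.

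\medskip
{\em Step 2: the cross-variation vanishes off the diagonal.} Fix $i\ne j$, a time $s>t_i\vee t_j$ as in Step 1, and $\delta,h\in(0,1)$. Let $\Sigma_i$ be the strip of points at horizontal distance less than $\delta U$ from the line through $y_i$ with velocity $\alpha$. Let $\tilde f_i\in[-\delta,\delta]$ be defined like $f_i(\lfloor hN\rfloor/N)$, but using only open paths contained in $\Sigma_i$. If no such path lasts long enough, put $\tilde f_i:=0$.

Suppose that $\gamma_{y_i}$ and $r_{y_i}$ stay in $\Sigma_i$ for $\lfloor hN\rfloor$ steps. The maximum of $\gamma_{y_i}$ and an open path realizing the right edge then lies in $\Sigma_i$, so $\tilde f_i=f_i(\lfloor hN\rfloor/N)$. By Proposition~\ref{P:inv}, any joint limit $\tilde\beta_i$ of $\tilde f_i$ thus satisfies $\P(\tilde\beta_i\ne\beta_i(h))\le2e^{-\delta^2/2h}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
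\|\tilde\beta_i-\beta_i(h)\|_2\le Ce^{-\delta^2/8h}.
\end{equation}
If $y_i$ and $y_j$ are more than $2\delta U$ apart, the two strips are disjoint. Given $\Fi_n$, the variables $\tilde f_i$ and $\tilde f_j$ are then independent, with a common law that does not depend on $\Fi_n$. Let $\phi$ be a continuous function of the paths up to time $s$, with $|\phi|\le1$, which vanishes when $|B_i(s)-B_j(s)|\le2\delta$. Evaluating $\phi$ on the rescaled right edges stopped at time $n$ and passing to the limit gives $\E[\phi\tilde\beta_i\tilde\beta_j]=\E[\phi]\,(\E\tilde\beta_i)^2$. By (\ref{local}), Step 1 and $\E\beta_i(h)=0$, we obtain
$$
\Big|\E\Big[\phi\cdot\big(\langle B_i,B_j\rangle_{s+h}-\langle B_i,B_j\rangle_s\big)\Big]\Big|=\big|\E[\phi\,\beta_i(h)\beta_j(h)]\big|\le Ce^{-\delta^2/8h}.
$$
The right-hand side is $o(h)$, uniformly in $s$ and $\phi$. Let $\psi:\R\to[0,1]$ be continuous and vanish on $[-2\delta,2\delta]$. Summing the last estimate over a partition whose mesh tends to zero shows that $\int_{t_i\vee t_j}^{\,\cdot}\psi(B_i-B_j)\,d\langle B_i,B_j\rangle$ is a martingale. It is continuous and of finite variation, hence zero. As $\delta$ and $\psi$ are arbitrary,
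\begin{equation}\label{cross}
1_{\{B_i\ne B_j\}}\,d\langle B_i,B_j\rangle=0 .
\end{equation}

\medskip
{\em Step 3: coalescence.} Paths in $\Gamma$ do not cross, so the continuous martingale $B_i-B_j$ a.s.\ does not take both signs. Being a time-changed Brownian motion, it must stay at $0$ after its first visit to $0$. Now let $\hat B_i$ follow $B_i$ until it first meets some $B_j$ with $j<i$, and let it continue afterwards with the increments of an auxiliary independent Brownian motion. By (\ref{cross}) and L\'evy's characterization, the $\hat B_i$ are independent Brownian motions. The $B_i$ are recovered from them by letting each path follow the first path of lower index that it meets. Thus $(B_i)_{i\le d}$ are coalescing Brownian motions.
\qed

\section{Verification of (B1) and (B2)}\label{S:B}

Write $r_i:=r_{(2i,0)}$, and let $\eta(n,x)$ be the number of distinct values among $r_0(n),\dots,r_x(n)$. We use two facts from \cite{SS13}, which involve no limit and hold for every $p\in(p_c,1)$. First, $r_i(n)=r_j(n)$ implies $\gamma_{(2i,0)}(n)=\gamma_{(2j,0)}(n)$ \cite[Lemma 3.1]{SS13}. Second, by the FKG argument in \cite[Section 4]{SS13},
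\begin{equation}\label{square}
\P(\eta(n,x)\ge3)\le\P(\eta(n,x)\ge2)^2\qquad\mbox{for all }n,x\ge1 .
\end{equation}

Fix $t,\delta>0$, and put $n:=\lfloor tN\rfloor$ and $x:=\lceil\delta U/2\rceil+3$. Consider the paths counted by $\eta_{\X_k}(t_0,t;a,a+\delta)$, before rescaling. At time $\lfloor t_0N\rfloor$ they pass through an interval of length $\delta U+2$, and those which agree $n$ steps later also agree at time $(t_0+t)N$. By the first fact and translation invariance,
\begin{equation}\label{dom}
\eta_{\X_k}(t_0,t;a,a+\delta)\preceq\eta(n,x)\qquad\mbox{for all }a,t_0\in\R .
\end{equation}

Let $l$ be the rightmost open path from $(-\infty,2x]\times\{0\}$ to time $n$, so that $l\le r_x$ on $[0,n]$ and $l(n)=r_x(n)$. If $\eta(n,x)\ge2$, then $r_0(n)<l(n)$, and planarity forces $r_0<l$ on $[0,n]$. For a fixed path $\lambda$, the event $\{l=\lambda\}$ depends only on edges starting on or to the right of $\lambda$. The event $\{r_0<\lambda\mbox{ on }[0,n]\}$ depends only on edges starting strictly to its left. So if $r_x'$ is a copy of $r_x$ independent of $r_0$, then
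$$
\P(\eta(n,x)\ge2)\le\sum_\lambda\P(l=\lambda)\,\P(r_0<\lambda\mbox{ on }[0,n])\le\P(r_0<r_x'\mbox{ on }[0,n]).
$$
By Proposition~\ref{P:inv}, with $B$ and $B'$ independent standard Brownian motions,
$$
\limsup_{k\to\infty}\P(\eta(n,x)\ge2)\le\P(B\le\delta+B'\mbox{ on }[0,t])\le\frac\delta{\sqrt{\pi t}} .
$$
Together with (\ref{dom}) this gives (B1), and by (\ref{square}) it also gives (B2). Theorem~\ref{T:crit} now shows that (i) implies (iii) in Theorem~\ref{T:main}.

\section{Necessity and the Critical Window}\label{S:nec}

Since (iii) trivially implies (iv), one implication in Theorem~\ref{T:main} remains.

\bigskip
\noindent
{\bf Proof that (iv) implies (i).} Assume (iv), and now let $U:=b\sqrt N$ and $S:=S_{a,b,\eps}$. We first claim that $U/W\to\infty$. For $\delta>0$, the set of $K\in\Hi$ containing a path $\pi$ with $s_\pi<0$ and $\pi(0)\in(0,\delta)$ is open, and $\Wi$ belongs to it almost surely. Hence
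$$
\P\big(\Ki\cap((0,\delta U)\times\{0\})\ne\emptyset\big)\to1\qquad\mbox{for every }\delta>0 .
$$
If $U/W$ were bounded along a subsequence with $p\le p_1$, this would contradict (\ref{hole}). If it were bounded along a subsequence with $p>p_1$, where $W=1$, then for small $\delta$ the segment would contain no vertex at all. This proves the claim.

Suppose that (i) fails, so that $N\le K\Lambda$ along a subsequence, for some $K$. Let $J:=\lceil K'\Lambda/\mu\rceil$ with $K'\ge2(K+1)$. By (\ref{mom}) and Chebyshev's inequality, $\P(T_J<N)\le C/K'$. By (\ref{wald}), (\ref{mom}), (\ref{orders}) and Doob's inequality,
$$
\E D_0\le CW,\qquad \E\max_{j\le J}(Y_1+\dots+Y_j)^2\le CK'W^2,\qquad \E\max_{1\le j\le J}D_j^3\le CK'W^3 .
$$
Therefore $W^{-1}\sup_{t\le N}|\gamma(t)-\alpha t|$ is tight. Second differences are unaffected by a shear, so the paths $\pi_k:=S\gamma$ satisfy
\begin{equation}\label{straight}
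\pi_k(0)\to0\qquad\mbox{and}\qquad\pi_k(0)-2\pi_k(1/2)+\pi_k(1)\to0\qquad\mbox{in probability}.
\end{equation}
The sets $S\overline\Gamma$ are tight in $\Hi$ and contain $\pi_k$, so $(\pi_k)$ is tight in $\Pi$. Along a further subsequence, $(S\overline\Gamma,\pi_k)$ converges in distribution to $(\Wi,\pi)$, where $\pi\in\Wi$ starts at the origin. By Theorem~\ref{T:char}, $\pi$ is a Brownian motion, which contradicts (\ref{straight}).
\qed

\noindent
{\bf Proof of Theorem~\ref{T:window}.} Since $\theta\to0$ as $p\downarrow p_c$, Theorem~\ref{T:scaling} and Lemma~\ref{L:xi} give $L\to\infty$, and then $W\to\infty$ by Lemma~\ref{L:w}. With $U:=\sigma\sqrt N$, (\ref{orders}) gives $U\asymp W(N/L)^{1/2}$ and $\alpha N\asymp WN/L$.

In case (ii), the preimage of a bounded set under $S_{\alpha,\sigma,\eps}$ lies within $o(W)$ in space and $o(L)$ in time of the origin. Fix $\delta\in(0,1)$ and let $n:=2\lfloor\delta L/2\rfloor$. By Lemma~\ref{L:w}, for large $k$ the rectangle $R_n$ contains every vertex within distance $2$ of this preimage. The claim follows from (\ref{arm}) on letting $\delta\downarrow0$.

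In case (i), allow the constants to depend on the given compact set, so that $N\asymp L$ and $U\asymp\alpha N\asymp W$. For $K,\delta,h>0$, let $E_k(h)$ be the event that some path of $\X_k$ visits $[-K,K]^2$ and moves by $\delta$ within the next $h$ units of time. By the Arzel\`a--Ascoli criterion (see \cite[Appendix B]{FINR04}), tightness follows if $\lim_{h\downarrow0}\limsup_k\P(E_k(h))=0$ for all $K$ and $\delta$. Fix $K$ and $\delta$, and let the constants depend on them too. For small $h$ and large $k$, the integer $n:=4\lceil hN\rceil$ lies in $[n_0,L]$, and the shear over $hN$ time steps is less than $\delta U/2$. Then $E_k(h)$ forces a horizontal crossing of one of $C/h$ deterministic boxes of width $cW$ and height $n$. By (\ref{M}), (\ref{easy}) and Lemma~\ref{L:w},
$$
\P(E_k(h))\le Ch^{-1}\exp(-cW/w_n)\le Ch^{-1}\exp(-ch^{-c}),
$$
which proves tightness.

Let $\X$ be a subsequential limit, and let $O\supset A$ be a bounded open set. The elements of $\Hi$ with no path meeting $O$ form a closed set. By (\ref{hole}), $\X_k$ lies in this set with probability bounded away from zero, and hence $\X$ lies in it with positive probability.

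Finally, let $\delta_j\downarrow0$. Each map $S_{0,1,\delta_j}$ is continuous on $\Hi$. We can therefore choose $k_j\to\infty$ so that the Prokhorov distance between the laws of $S_{0,1,\delta_j}\X_{k_j}$ and $S_{0,1,\delta_j}\X$ is at most $1/j$. Since $S_{0,1,\delta}S_{\alpha,\sigma,\eps}=S_{\alpha,\sigma,\delta\eps}$ and $\delta_j\eps_{k_j}\xi(p_{k_j})\to0$, Theorem~\ref{T:main} shows that $S_{0,1,\delta_j}\X_{k_j}$ converges in distribution to $\Wi$. The same is then true of $S_{0,1,\delta_j}\X$.
\qed

\begin{thebibliography}{FINR04}

\bibitem[A81]{A81} R.~Arratia. Coalescing Brownian motions and the voter model on $\Z$. Unpublished partial manuscript, 1981.

\bibitem[BG90]{BG90} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. {\em Ann.\ Probab.} 18, 1462--1482, 1990.

\bibitem[BGS19]{BGS19} M.~Birkner, N.~Gantert and S.~Steiber. Coalescing directed random walks on the backbone of a $1+1$-dimensional oriented percolation cluster converge to the Brownian web. {\em ALEA} 16, 1029--1054, 2019.

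\bibitem[CJD18]{CJD18} I.~Cristali, M.~Junge and R.~Durrett. Poisson percolation on the oriented square lattice. arXiv:1806.03705, 2018.

\bibitem[D84]{D84} R.~Durrett. Oriented percolation in two dimensions. {\em Ann.\ Probab.} 12, 999--1040, 1984.

\bibitem[DST89a]{DST89a} R.~Durrett, R.~H.~Schonmann and N.~I.~Tanaka. Correlation lengths for oriented percolation. {\em J.\ Stat.\ Phys.} 55, 965--979, 1989.

\bibitem[DST89b]{DST89b} R.~Durrett, R.~H.~Schonmann and N.~I.~Tanaka. The contact process on a finite set.\ III: The critical case. {\em Ann.\ Probab.} 17, 1303--1321, 1989.

\bibitem[DT89]{DT89} R.~Durrett and N.~I.~Tanaka. Scaling inequalities for oriented percolation. {\em J.\ Stat.\ Phys.} 55, 981--995, 1989.

\bibitem[DT16]{DT16} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. {\em Comm.\ Math.\ Phys.} 343, 725--745, 2016.

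\bibitem[DTT18]{DTT18} H.~Duminil-Copin, V.~Tassion and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. {\em Probab.\ Theory Related Fields} 171, 685--708, 2018. arXiv:1610.10018.

\bibitem[FINR04]{FINR04} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar. The Brownian web: characterization and convergence. {\em Ann.\ Probab.} 32, 2857--2883, 2004.

\bibitem[GP87]{GP87} A.~Galves and E.~Presutti. Edge fluctuations for the one dimensional supercritical contact process. {\em Ann.\ Probab.} 15, 1131--1145, 1987.

\bibitem[Ke87]{Ke87} H.~Kesten. Scaling relations for 2D-percolation. {\em Comm.\ Math.\ Phys.} 109, 109--156, 1987.

\bibitem[K89]{K89} T.~Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. {\em Ann.\ Probab.} 17, 1322--1332, 1989.

\bibitem[LSS97]{LSS97} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. {\em Ann.\ Probab.} 25, 71--95, 1997.

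\bibitem[SS13]{SS13} A.~Sarkar and R.~Sun. Brownian web in the scaling limit of supercritical oriented percolation in dimension $1+1$. {\em Electron.\ J.\ Probab.} 18, no.~21, 2013. arXiv:1108.1258.

\bibitem[ScS18]{ScS18} E.~Schertzer and R.~Sun. Perturbations of supercritical oriented percolation and sticky Brownian webs. arXiv:1811.01849, 2018.

\bibitem[TW98]{TW98} B.~T\'oth and W.~Werner. The true self-repelling motion. {\em Probab.\ Theory Related Fields} 111, 375--452, 1998.

\bibitem[WZ08]{WZ08} X.-Y.~Wu and Y.~Zhang. A geometrical structure for an infinite oriented cluster and its uniqueness. {\em Ann.\ Probab.} 36, 862--875, 2008.

\end{thebibliography}

\end{document}
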